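\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\Rc}{\check R}
\newcommand{\eps}{\epsilon}
\newcommand{\sing}{\mathsf{s}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{The Hubbard Chain Driven by the Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rapidity of the one-dimensional Hubbard model lives on a double cover of the line. We identify this cover with the spectral curve of the Toda lattice at rest, and show that the lattice can be set in motion. A Hubbard chain whose couplings depend on space and time keeps its Yangian charges precisely when its hopping amplitudes solve the Toda equation. For every open chain of this kind we solve the time-dependent many-body Schr\"odinger equation in closed form, at arbitrary interaction strength. We also obtain Bethe equations for the Floquet states of periodically driven rings, and the exact evolution of the homogeneous chain out of the atomic limit under the ramp $U=\nu/t$.
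\end{abstract}

\section{Introduction and Overview}

The Hubbard chain has been known to be solvable since the work of Lieb and Wu \cite{LW,book}, but its place among integrable systems was understood much later. Shastry's R-matrix \cite{Shastry} turned out to belong to a centrally extended $\mathfrak{sl}(2|2)$ algebra, the one which also governs worldsheet scattering in AdS/CFT \cite{Beisert}. This structure has a quantum deformation \cite{BK}, whose quantum affine algebra was constructed by Beisert, Galleas and Matsumoto \cite{BGM}. One feature sets all of these models apart. The spectral parameter seen by the algebra is a two-to-one function of the lattice momentum, namely $v=2\sin k$ for the Hubbard chain and $x+1/x+\xi+1/\xi$ in \cite{BGM}. This double cover is behind the unusual shape of the Lieb--Wu equations. One would like to know what it means, and whether it is rigid.

A second question concerns dynamics. A conventional Bethe ansatz is the limit of a Knizhnik--Zamolodchikov equation \cite{FR}, and such equations produce solvable systems with time-dependent couplings. Examples are the driven BCS and Gaudin models \cite{SYCPS,Yuz} and the driven Kondo model \cite{Pasnoori}. For the Hubbard algebra, the affine derivation one expects to need has been studied at the classical level \cite{BI}. A many-particle propagator for the static chain was found only recently, as a multiple contour integral \cite{IFS}. Apart from circuits built out of R-matrices, as in \cite{GP}, we are not aware of a driven Hubbard chain with a variable ratio of hopping to interaction that has been solved for all particle numbers.

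Here we answer both questions together. Consider a Hubbard chain with interaction $U$ and with hopping amplitude $g_x(t)$ on the link $(x,x+1)$. We show that it is exactly solvable, for every $U$, whenever
\begin{equation}\label{toda2}
\partial_t^2\log g_x=2\,\bigl(g_{x+1}^2-2g_x^2+g_{x-1}^2\bigr).
\end{equation}
This is the Toda lattice. The rapidity $v$ is the eigenvalue of its Lax matrix, and the usual Hubbard model is the solution $g_x=1$. Our main results are the following.
\begin{itemize}
\item Among all open Hubbard chains with variable hopping, potential and interaction, a Yangian charge survives exactly for the solutions of \eqref{toda2}, up to a change of time (Theorem~\ref{thm:iff}).
\item For each such chain, all solutions of the Schr\"odinger equation are given by explicit finite sums (Theorem~\ref{thm:open}). This yields the many-body scattering matrix, the charge density and the return amplitude of a spin domain wall.
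\item On a ring, the Lieb--Wu equations are transplanted to the hyperelliptic Toda curve, where they determine the Floquet spectrum (Theorem~\ref{thm:ring}).
\item The translation invariant chain with unit hopping and $U=\nu/t$ is solvable (Theorem~\ref{thm:ramp}).
\end{itemize}
The last statement is the easiest to display. Place electrons on sites $y_1<\dots<y_N$ of the line at $t=0$, in any spin state $\Xi$. Then for $x_1\le\dots\le x_N$ the wave function at time $t$ is
\begin{equation}\label{line}
\Psi(x;t)=\sum_{\pi\in\mathfrak S_N}\sgn\pi\;R_\pi\Xi\;\prod_{j=1}^NJ_{x_j-y_{\pi(j)}}(2t).
\end{equation}
Here $J_n$ is the Bessel function, and $R_\pi$ is the product of Yang's R-matrices in which the initial positions play the role of rapidities.

The spin amplitudes and the matching argument that we use are those of the nested Bethe ansatz \cite{Yang,LW,Woy}. The new point is that the matching needs only a three-term recurrence, and not plane waves. Quantum integrable systems on a classical integrable background have appeared in other settings \cite{BBR,LRS}. In the continuum, a contact interaction proportional to $1/t$ can be treated by a scale transformation \cite{GBD}, which is not available on the lattice.

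The plan is as follows. Section~\ref{sec:setup} fixes notation. In Section~\ref{sec:cond} we derive the Toda condition from the symmetry, and in Section~\ref{sec:bethe} we set up the Bethe ansatz. Sections~\ref{sec:open}, \ref{sec:ring} and \ref{sec:ramp} treat the open chain, the ring and the ramp. Section~\ref{sec:q} carries the ansatz over to the quantum deformation, and Section~\ref{sec:concl} concludes.

\section{Hubbard Chain and Toda Lattice}\label{sec:setup}

\paragraph{Hamiltonian.}
On the sites $x=1,\dots,L$ we consider
\begin{equation}\label{ham}
H=\sum_xg_x(t)\,b_x+U\sum_xD_x,\qquad
b_x=i\sum_\sigma\bigl(c^\dagger_{x+1,\sigma}c_{x,\sigma}-c^\dagger_{x,\sigma}c_{x+1,\sigma}\bigr),
\end{equation}
where $D_x=n_{x\up}n_{x\dn}$, $g_x>0$, and $U\neq0$ is real. The substitution $c_x\to i^{-x}c_x$ turns $b_x$ into the usual real hopping term. The open chain has $g_0=g_L=0$. The ring has $g_{x+L}=g_x$ and $c_{x+L,\sigma}=\zeta_\sigma c_{x,\sigma}$ with $|\zeta_\sigma|=1$.

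An $N$-electron state is described by an antisymmetric function $\Psi(x_1,\dots,x_N)$ with values in $(\C^2)^{\otimes N}$ and components $\langle0|c_{x_N\sigma_N}\cdots c_{x_1\sigma_1}|\Psi\rangle$. The Schr\"odinger equation reads
\begin{equation}\label{schr}
\dot\Psi=\sum_jB_j\Psi-iU\sum_{j<k}\delta_{x_j,x_k}\Psi,\qquad
(B\phi)_x=g_{x-1}\phi_{x-1}-g_x\phi_{x+1},
\end{equation}
where $B_j$ acts on $x_j$. On the ring we also have
\begin{equation}\label{cyc}
\Psi(x_2,\dots,x_N,x_1+L)=(-1)^{N-1}Z\,\Psi(x_1,\dots,x_N).
\end{equation}
The operator $Z$ moves the first spin $\sigma$ to the last slot and multiplies by $\zeta_\sigma$.

\paragraph{Toda Lattice.}
Introduce real variables $\theta_x(t)$ and the Lax matrix
\begin{equation}
(\Lax\phi)_x=g_{x-1}\phi_{x-1}+\theta_x\phi_x+g_x\phi_{x+1}.
\end{equation}
The Lax equation $\dot\Lax=[B,\Lax]$ is Flaschka's form \cite{Flaschka} of \eqref{toda2},
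\begin{equation}\label{toda}
\dot g_x=g_x(\theta_x-\theta_{x+1}),\qquad\dot\theta_x=2(g_{x-1}^2-g_x^2).
\end{equation}
The $\theta_x$ do not appear in $H$. Three examples are a pulse on the open chain, a periodic drive on a ring of even length, and a homogeneous solution:
\begin{align}
g_x&=\tfrac12\sqrt{x(L-x)}\,\sech t,&\theta_x&=\bigl(x-\tfrac{L+1}2\bigr)\tanh t,\label{pulse}\\
g_{2x-1}&=a\,\mathrm{dn}(2at,k),&g_{2x}&=a\sqrt{1-k^2}/\mathrm{dn}(2at,k),\label{dimer}\\
g_x&=e^t,&\theta_x&=-x.\label{expo}
\end{align}

For the open chain we use Moser's theorem \cite{Moser}. Every solution exists for all $t$, and $\Lax$ has constant simple eigenvalues $\alpha_1>\dots>\alpha_L$. The $g_x$ decay exponentially as $t\to\pm\infty$, with $\theta_x(-\infty)=\alpha_x$ and $\theta_x(+\infty)=\alpha_{L+1-x}$.

Let $\phi^y(t)$ be the solution of $\dot\phi=B\phi$ with $\phi^y_x(-\infty)=\delta_{xy}$. It is a real unit eigenvector of $\Lax$ with eigenvalue $\alpha_y$. Write $\Delta_{[a,b]}(v)=\det(v-\Lax|_{[a,b]})$, which is $1$ for an empty interval. The recurrence gives
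\begin{equation}\label{poly}
\phi^y_x=\phi^y_1\,\Delta_{[1,x-1]}(\alpha_y)/(g_1\cdots g_{x-1}).
\end{equation}
Thus $\phi_1^y$ never vanishes. Taking $t\to\mp\infty$ in \eqref{poly} shows that its sign is $(-1)^{y-1}$, and that $\phi^y_x(+\infty)=(-1)^{y-1}\delta_{x,L+1-y}$.

\paragraph{Spin Amplitudes.}
Let $P_j$ exchange the spins in slots $j$ and $j+1$, and let $s_j\in\mathfrak S_N$ be the corresponding transposition. Given rapidities $v_1,\dots,v_N$, we call a family of vectors $\Xi_\pi\in(\C^2)^{\otimes N}$ an \emph{exchange family} if
\begin{equation}\label{exch}
(1+P_j)(\Xi_{\pi s_j}-\Xi_\pi)=0,\qquad
(1-P_j)\bigl[(u+iU)\Xi_{\pi s_j}+(u-iU)\Xi_\pi\bigr]=0
\end{equation}
for all $\pi$ and $j$, where $u=v_{\pi(j)}-v_{\pi(j+1)}$. For $u\neq-iU$ this says
\begin{equation}\label{yang}
\Xi_{\pi s_j}=\Rc_j(u)\,\Xi_\pi,\qquad\Rc_j(u)=\frac{uP_j+iU}{u+iU}.
\end{equation}
For real rapidities, the Yang--Baxter equation and $\Rc(u)\Rc(-u)=1$ extend any vector $\Xi$ to a unique exchange family $\Xi_\pi=R_\pi\Xi$ with $R_{\mathrm{id}}=1$. The $R_\pi$ are unitary.

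We also need the Bethe vectors of the inhomogeneous Heisenberg chain. Put $\eps=iU/2$ and take distinct numbers $\lambda_1,\dots,\lambda_M$. The component of $\Phi(v;\lambda)$ with down spins in the slots $n_1<\dots<n_M$ is
\begin{equation}\label{Phi}
\sum_{\rho\in\mathfrak S_M}\prod_{l<m}\frac{\lambda_{\rho l}-\lambda_{\rho m}-2\eps}{\lambda_{\rho l}-\lambda_{\rho m}}
\prod_{l=1}^M\Bigl[\prod_{j<n_l}(v_j-\lambda_{\rho l}+\eps)\prod_{j>n_l}(v_j-\lambda_{\rho l}-\eps)\Bigr].
\end{equation}
In the term $\rho$ we say that the root $\lambda_{\rho l}$ sits in slot $n_l$. Appendix~\ref{app} recalls why the vectors $\Phi(v_{\pi(1)},\dots,v_{\pi(N)};\lambda)$ form an exchange family for all complex $v$. It also shows that, for distinct real $v_j$, the $\Phi(v;\lambda)$ with varying $\lambda$ span the sector with $M$ down spins.

\section{Derivation of the Toda Condition}\label{sec:cond}

\paragraph{Ansatz.}
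Consider an open chain with $L\ge2$ and arbitrary smooth real couplings,
\begin{equation}\label{genham}
H=\sum_xg_x(t)b_x+\sum_xV_x(t)n_x+\sum_xU_x(t)D_x,\qquad g_x>0,\quad U_x\ne0,
\end{equation}
where $n_x=n_{x\up}+n_{x\dn}$. A gauge transformation brings any non-vanishing, spin-independent nearest-neighbour hopping to this form. The static chain has Yangian charges consisting of a one-body term and a bilocal spin term \cite{UK}; see \cite{GI} for long-range versions. We allow arbitrary coefficients in both terms,
\begin{equation}\label{ansatz}
I=\sum_{x,x'}K_{xx'}(t)\bigl(c^\dagger_{x\up}c_{x'\up}-c^\dagger_{x\dn}c_{x'\dn}\bigr)
+i\sum_{x<x'}\kappa_{xx'}(t)\bigl(S^+_xS^-_{x'}-S^-_xS^+_{x'}\bigr).
\end{equation}
Here $S_x^+=(S_x^-)^\dagger=c^\dagger_{x\up}c_{x\dn}$, the matrix $K$ is hermitian, and $\kappa$ is real. We call $I$ conserved if $\dot I+i[H,I]=0$.

\begin{theorem}\label{thm:iff}
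The Hamiltonian \eqref{genham} has a conserved charge \eqref{ansatz}, other than a constant multiple of $S^z$, if and only if $U_x=U(t)$ and $V_x=V(t)$ are independent of $x$ and the ratios $g_x/|U|$ solve the Toda lattice in the time $\int|U|\,dt$. For \eqref{ham} with \eqref{toda}, such a charge is given by $K=\Lax$ and $\kappa_{xx'}=U$.
\end{theorem}

\begin{proof}
The $D_x$ commute with all $S^\pm_{x'}$. Hence $\dot I+i[H,I]$ is the sum of a one-body operator and a two-body operator coupling opposite spins, and these must vanish separately. With $h=iB+V$, the first condition is
\begin{equation}\label{one}
\dot K=-i[h,K].
\end{equation}

The second can be tested on the states $|x,x'\rangle=c^\dagger_{x\up}c^\dagger_{x'\dn}|0\rangle$. Extend $\kappa_{xx'}$ antisymmetrically, let $\hat\kappa$ multiply $|x,x'\rangle$ by $\kappa_{xx'}$, and let $\Pi$ exchange the two positions. The bilocal term of $I$ acts as $-i\hat\kappa\Pi$, and the interaction acts as $\hat U=\sum_xU_x|x,x\rangle\langle x,x|$. The condition is
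\begin{equation}\label{two}
-i\,\dot{\hat\kappa}\,\Pi+[h_1+h_2,\hat\kappa]\,\Pi+i[\hat U,K_1-K_2]=0 .
\end{equation}
Between states without double occupancy the last term drops out. What remains says that $\dot\kappa_{xx'}=0$, and that $\kappa_{xx'}$ is unchanged by any step which avoids $x=x'$. So $\kappa_{xx'}=\kappa\sgn(x'-x)$ for a constant $\kappa$. Up to hermitian conjugation, the only other matrix elements that do not vanish identically are those between $\langle x,x|$ and $|x',x\rangle$ or $|x,x'\rangle$ with $x'\neq x$. Both give $U_xK_{xx'}=ih_{xx'}\kappa_{xx'}$. Therefore \eqref{two} holds exactly when, in addition, $K$ is tridiagonal and
\begin{equation}\label{links}
U_xK_{x,x+1}=U_{x+1}K_{x+1,x}=\kappa\,g_x .
\end{equation}

If $\kappa=0$, then $K$ is diagonal, and \eqref{one} makes it a constant multiple of the identity. If $\kappa\ne0$, then \eqref{links} and hermiticity give $U_x=U_{x+1}$, and $K$ is real. The imaginary part of \eqref{one} is $[V,K]=0$, that is $V_x=V_{x+1}$. The real part is $\dot K=[B,K]$. This is the Lax equation, in the time $\int|U|\,dt$, for the matrix $K\sgn(U)/\kappa$ with off-diagonal entries $g_x/|U|$. All steps are reversible.
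\end{proof}

A uniform potential contributes only a phase, so from now on we work with \eqref{ham} and \eqref{toda}.

\paragraph{Two Yangians.}
Spin rotations complete $I$ to a conserved vector. At $t=-\infty$ it equals $2\sum_x\alpha_x\vec S_x+2U\sum_{x<x'}\vec S_x\times\vec S_{x'}$, the level-one generator of the $\mathfrak{sl}(2)$ Yangian on a product of evaluation modules. Since it evolves by conjugation, the Yangian relations hold at all times.

The map $c_{x\dn}\leftrightarrow c^\dagger_{x\dn}$ fixes $b_x$ and sends $D_x$ to $n_{x\up}-D_x$. Applied to the charge for interaction $-U$, it produces a second Yangian. With $\eta_x^+=(\eta^-_x)^\dagger=c^\dagger_{x\up}c^\dagger_{x\dn}$, we obtain in particular the conserved hermitian operator
\begin{equation}\label{Nhat}
\widehat N=\sum_{x,x',\sigma}\Lax_{xx'}\,c^\dagger_{x\sigma}c_{x'\sigma}-iU\sum_{x<x'}\bigl(\eta^+_x\eta^-_{x'}-\eta^-_x\eta^+_{x'}\bigr).
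\end{equation}

\section{Time-Dependent Bethe Ansatz}\label{sec:bethe}

\paragraph{Modes.}
We add two auxiliary sites $0$ and $L+1$. On the ring they are the images of $L$ and $1$. To the open chain we attach them with couplings equal to $1$. These couplings enter only \eqref{schr} and \eqref{mode}, and not the Toda equations. A solution of \eqref{schr} then describes the open chain provided it vanishes whenever an argument is $0$ or $L+1$.

A \emph{mode of rapidity $v\in\C$} is a function $\phi_x(t)$ on $\{0,\dots,L+1\}$ such that
\begin{equation}\label{mode}
(\Lax\phi)_x=v\phi_x,\qquad\dot\phi_x=(B\phi)_x\qquad(1\le x\le L).
\end{equation}
The Toda lattice is the compatibility condition of this pair.

\paragraph{Wave Function.}
Given modes $\varphi^1,\dots,\varphi^N$ and a time-independent exchange family for their rapidities, define
\begin{equation}\label{F}
F(x_1,\dots,x_N)=\sum_{\pi\in\mathfrak S_N}\sgn\pi\;\Xi_\pi\prod_{j=1}^N\varphi^{\pi(j)}_{x_j}.
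\end{equation}

\begin{lemma}\label{lem}
The restriction of $F$ to $x_1\le\dots\le x_N$ extends to an antisymmetric function $\Psi$. It satisfies \eqref{schr} at all points with $1\le x_j\le L$.
\end{lemma}

\begin{proof}
Fix $j$ and split $F=F^{\mathrm t}+F^{\mathrm s}$ into its triplet and singlet parts in the slots $j,j+1$. We display only these two arguments. Up to a common factor, the terms $\pi$ and $\pi s_j$ add up to
\[
\Xi_\pi\,\varphi_x\varphi'_{x'}-\Xi_{\pi s_j}\,\varphi'_x\varphi_{x'} .
\]
By the first relation in \eqref{exch}, $F^{\mathrm t}$ is odd under $x\leftrightarrow x'$. So $F(x,x)$ is a singlet, and the antisymmetric extension exists.

The operator $\Lax_j-\Lax_{j+1}$ multiplies the two terms by $u$ and $-u$. The second relation in \eqref{exch} therefore gives $(\Lax_j-\Lax_{j+1})F^{\mathrm s}=iUF^{\mathrm s}$ on the diagonal. There $\theta_x$ cancels, and we are left with
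\begin{equation}\label{contact}
g_x\bigl[F^{\mathrm s}(x+1,x)-F^{\mathrm s}(x,x+1)\bigr]
-g_{x-1}\bigl[F^{\mathrm s}(x,x-1)-F^{\mathrm s}(x-1,x)\bigr]=iUF(x,x).
\end{equation}

It suffices to check \eqref{schr} at ordered points with at most two electrons per site, since both sides are antisymmetric. We have $\dot F=\sum_jB_jF$. All points occurring on the right are ordered, except for $(x+1,x)$ and $(x,x-1)$ at each doubly occupied site $x$. At those points $\Psi^{\mathrm t}=F^{\mathrm t}$, whereas
\[
\Psi^{\mathrm s}(x+1,x)=F^{\mathrm s}(x,x+1),\qquad\Psi^{\mathrm s}(x,x-1)=F^{\mathrm s}(x-1,x).
\]
By \eqref{contact}, each doubly occupied site thus contributes $-iUF$ to $\sum_jB_j(F-\Psi)$. This is the interaction term of \eqref{schr}.
\end{proof}

\section{Open Chain}\label{sec:open}

The eigenvectors $\phi^y$, extended by zero, are modes. They will account for the sites that are singly occupied at $t=-\infty$. Doubly occupied sites require modes which obey only one boundary condition.

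\paragraph{Pair Modes.}
Let $\phi\in\C^L$ evolve by $\dot\phi=B\phi\pm\chi$, where $\chi=(\Lax-v)\phi$ and $B,\Lax$ are the $L\times L$ matrices. The Lax equation implies $\dot\chi=(B\pm(\Lax-v))\chi$. The matrix $B+\Lax$ is lower triangular and $B-\Lax$ is upper triangular.

With the upper sign we may therefore require $\chi$ to be supported at $x=L$ for all times. Setting $\phi_0=0$ and $\phi_{L+1}=-\chi_L$ gives a mode $\ell(v)$. With the lower sign we may require $\chi$ to be supported at $x=1$. Setting $\phi_0=-\chi_1$ and $\phi_{L+1}=0$ gives a mode $r(v)$. Explicitly,
\begin{align*}
\ell_x(v)&=\ell_1\,\Delta_{[1,x-1]}(v)/(g_1\cdots g_{x-1}),&\dot\ell_1&=(\theta_1-v)\ell_1,\\
r_x(v)&=r_L\,\Delta_{[x+1,L]}(v)/(g_x\cdots g_{L-1}),&\dot r_L&=(v-\theta_L)r_L .
\end{align*}
Since $\partial_t\log(g_1\cdots g_{L-1})=\theta_1-\theta_L$, we can normalize these modes so that, for $1\le x\le x'\le L$,
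\begin{equation}\label{pair}
\ell_x(w+\eps)\,r_{x'}(w-\eps)=e^{-iUt}\,\Delta_{[1,x-1]}(w+\eps)\;g_x\cdots g_{x'-1}\;\Delta_{[x'+1,L]}(w-\eps).
\end{equation}

\paragraph{General Solution.}
Choose $Y\subset\{1,\dots,L\}$ and pairwise distinct complex numbers $\lambda_1,\dots,\lambda_{M'},w_1,\dots,w_m$, with $M'\le|Y|$ and $m\le L-|Y|$. In \eqref{F} take the $N=|Y|+2m$ modes
\begin{equation}\label{list}
\phi^y\ \ (y\in Y\text{, in increasing order}),\qquad\ell(w_l+\eps),\ r(w_l-\eps)\ \ (l=1,\dots,m).
\end{equation}
Take the exchange family \eqref{Phi} whose roots are all the $\lambda_k$ and all the $w_l$. We call the result $\Psi_{Y,\lambda,w}$.

Let $\mathcal H_Y$ be the span of the occupation states whose singly occupied sites are exactly $Y$. We identify it with $(\C^2)^{\otimes Y}\otimes(\C^2)^{\otimes Y^c}$, reading an empty site as $\up$ and a doubly occupied site as $\dn$ in the second factor. We write $\alpha_Y=(\alpha_y)_{y\in Y}$, and $\Phi^-$ for \eqref{Phi} with $U$ replaced by $-U$.

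\begin{theorem}\label{thm:open}
For every solution of the open Toda lattice and every real $U\neq0$, the $\Psi_{Y,\lambda,w}$ solve the Schr\"odinger equation of \eqref{ham}, and they span its full $4^L$-dimensional space of solutions. Their initial values are
\begin{equation}\label{init}
\lim_{t\to-\infty}e^{imUt}\,\Psi_{Y,\lambda,w}=C\;\Phi(\alpha_Y;\lambda)\otimes\Phi^-(\alpha_{Y^c};w)\in\mathcal H_Y,
\end{equation}
where
\begin{align*}
C={}&(-1)^{m(L-|Y|-1)}(2\eps)^m\prod_{l}\prod_{y\in Y}\bigl(\eps^2-(w_l-\alpha_y)^2\bigr)\prod_{l,k}\bigl((w_l-\lambda_k)^2-4\eps^2\bigr)\\
&\times\prod_{l<l'}(w_l-w_{l'})^2\bigl((w_l-w_{l'})^2-4\eps^2\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Consider a term of \eqref{Phi} in which the root $w_l$ sits in slot $n$. It vanishes unless the rapidity $w_l+\eps$ occupies a slot $\le n$ and the rapidity $w_l-\eps$ occupies a slot $\ge n$. So $\ell(w_l+\eps)$ always precedes $r(w_l-\eps)$. The first slot never carries a mode $r$, and the last slot never carries a mode $\ell$. Hence $F=0$ for $x_1=0$ and for $x_N=L+1$, and Lemma~\ref{lem} shows that we have a solution.

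Now let $t\to-\infty$. The mode $\phi^y$ concentrates at $y$. By \eqref{pair}, each pair concentrates on a single site $x$, with weight
\begin{equation}\label{weight}
\prod_{x'<x}(w+\eps-\alpha_{x'})\prod_{x'>x}(w-\eps-\alpha_{x'}).
\end{equation}
No site holds three electrons, so the pairs occupy distinct sites of $Y^c$, and the limit lies in $\mathcal H_Y$. The contributing permutations are even. Listing the spins of each pair in the order $\up\dn$, the root $w_l$ must sit in the second slot of its own pair. The roots $\lambda_k$ then sit on the single down spins. The factors of \eqref{Phi} and \eqref{weight} group as follows.
\begin{itemize}
\item A root $w$ and its own pair give $2\eps$.
\item A root $w$ and a site $y\in Y$, including the factor $x'=y$ of \eqref{weight}, give $\eps^2-(w-\alpha_y)^2$, on whichever side $y$ lies.
\item A root $\lambda$, taken with a root $w$ and the two rapidities $w\pm\eps$, gives $(w-\lambda)^2-4\eps^2$ in either order.
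\item A pair $w$ to the left of a pair $w'$ gives $\delta^2(\delta^2-4\eps^2)\cdot(\delta+2\eps)/\delta$, where $\delta=w-w'$.
\end{itemize}
The factors involving only $\lambda$ and $\alpha_Y$ sum to $\Phi(\alpha_Y;\lambda)$. The ratios $(\delta+2\eps)/\delta$ and the factors of \eqref{weight} with $x'\in Y^c$ sum to $(-1)^{m(L-|Y|-1)}\Phi^-(\alpha_{Y^c};w)$. This proves \eqref{init}.

For generic $\lambda$ and $w$ we have $C\ne0$. By Appendix~\ref{app} the vectors \eqref{init} then span every $\mathcal H_Y$. The evolution is unitary, so the solutions span at every time.
\end{proof}

For $m=0$, the solution starting from electrons on $Y=\{y_1<\dots<y_N\}$ in an arbitrary spin state $\Xi$ is
\begin{equation}\label{single}
\Psi(x;t)=\sum_\pi\sgn\pi\;R_\pi\Xi\;\prod_j\phi^{y_{\pi(j)}}_{x_j}(t),
\end{equation}
with rapidities $\alpha_{y_j}$.

\paragraph{Scattering.}
The $g_x$ are integrable in time, so the scattering matrix $\mathcal S$ from $t=-\infty$ to $t=+\infty$ exists in the interaction picture relative to $U\sum_xD_x$. Let $R_Y(U)$ denote $R_\pi$ for the rapidities $\alpha_Y$ and the permutation that reverses their order.

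\begin{corollary}
The operator $\mathcal S$ maps $\mathcal H_Y$ to $\mathcal H_{L+1-Y}$ by
\begin{equation}
(-1)^{|Y|(|Y|-1)/2+\sum_{y\in Y}(y-1)}\;R_Y(U)\otimes R_{Y^c}(-U).
\end{equation}
In particular, the number of doubly occupied sites after the pulse equals the number before it, for every $U$.
\end{corollary}

\begin{proof}
The computation of \eqref{init} applies equally at $t\to+\infty$, with the same $C$ and with the $\alpha_x$ in reverse order. The sign comes from $\phi^y(+\infty)$ and from reversing the single electrons. Reversing the rapidities in $\Phi$ and $\Phi^-$ amounts to applying $R_Y(U)$ and $R_{Y^c}(-U)$.
\end{proof}

For $L=2$ this is a reflectionless case of the Rosen--Zener problem \cite{RZ}. For the pulse \eqref{pulse} it shows that the mirror transfer of \cite{CDEL} survives the interaction, up to R-matrices acting on the spins and on the pairs.

\paragraph{Charge Density.}

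\begin{corollary}\label{cor:dens}
In the state \eqref{single} with $\|\Xi\|=1$ we have $\langle n_x\rangle=\sum_{y\in Y}(\phi^y_x)^2$, whatever the values of $U$ and $\Xi$.
\end{corollary}

\begin{proof}
The bilocal term of \eqref{Nhat} annihilates states without double occupancy. So at $t=-\infty$ the state is an eigenvector of $\widehat N$ with eigenvalue $\sum_{y\in Y}\alpha_y$, and by conservation it remains one. Every Lax matrix with positive $g_x$ lies on a Toda trajectory, and \eqref{single} depends smoothly on that matrix. We may therefore differentiate the eigenvalue equation with respect to $\theta_x$. Using $\partial\widehat N/\partial\theta_x=n_x$ and $\partial\alpha_y/\partial\theta_x=(\phi_x^y)^2$ gives the claim.
\end{proof}

\paragraph{Spin Domain Wall.}
The spin degrees of freedom do feel the interaction. Start with spins $\up$ on the sites $1,\dots,n$ and spins $\dn$ on the sites $n+1,\dots,L$. Let $G(t)$ be the amplitude to find the same state at time $t$. For $a\le n<b$ define
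\begin{equation}\label{X}
X_{ab}=\frac{\phi^b_1}{\phi^a_1}\prod_{a'\le n,\ a'\ne a}\frac{\alpha_b-\alpha_{a'}}{\alpha_a-\alpha_{a'}},\qquad
\tilde X_{ab}=\frac{iU}{\alpha_a-\alpha_b+iU}\,X_{ab}.
\end{equation}

\begin{corollary}\label{cor:dw}
$G(t)=\det(1+X\tilde X^{T})/\det(1+XX^{T})$.
\end{corollary}

\begin{proof}
Put $O_{xy}=\phi^y_x$, so that $O\in SO(L)$, and let $\Xi$ be the domain wall. The matrices $\Rc_j$ with $j\neq n$ fix $\Xi$ and its dual vector. So $\langle\Xi|R_\pi|\Xi\rangle$ depends only on $T=\pi\{1,\dots,n\}$, and we call it $z_T$. Laplace expansion of \eqref{single}, with Jacobi's identity for complementary minors, gives $G=\sum_Tz_T(\det O_{[1,n],T})^2$.

Let $A=[1,n]\setminus T$ and $A'=T\setminus[1,n]$. Moving these rapidities next to the wall acts trivially. Crossing them makes $z_T$ the six-vertex partition function with domain wall boundary conditions and weights $1$, $u/(u+iU)$, $iU/(u+iU)$. Izergin's formula \cite{Izergin} states that
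\[
z_T=\det\Bigl[\frac{iU}{u_{ab}(u_{ab}+iU)}\Bigr]\Big/\det\Bigl[\frac1{u_{ab}}\Bigr],\qquad u_{ab}=\alpha_a-\alpha_b,\quad a\in A,\ b\in A'.
\]

Write the first $n$ rows of $O$ as $(O_1,O_2)$, with $O_1$ square. By \eqref{poly} and Lagrange interpolation, $O_1$ is invertible and $O_2=O_1X$. Hence $\det O_{[1,n],T}=\pm\det O_1\det X_{AA'}$. Since $X_{ab}$ has the form $p_ap'_b/u_{ab}$, we have $z_T\det X_{AA'}=\det\tilde X_{AA'}$. The Cauchy--Binet formula now gives $G=(\det O_1)^2\det(1+X\tilde X^T)$. Finally, the rows of $O$ are orthonormal, so $O_1(1+XX^T)O_1^T=1$.
\end{proof}

\section{Closed Chain}\label{sec:ring}

\paragraph{Bethe Equations.}
Let $g_x$ and $\theta_x$ have period $L\ge2$, and let $\Lax(\tau)$ be the restriction of $\Lax$ to functions with $\phi_{x+L}=\tau\phi_x$. Then
\[
\det(v-\Lax(\tau))=\Delta(v)-\Gamma\,(\tau+\tau^{-1}),\qquad\Gamma=g_1\cdots g_L,
\]
where the polynomial $\Delta$ and the number $\Gamma$ are constant in time. The zero set is the hyperelliptic Toda curve. An eigenvector of $\Lax(\tau)$ with eigenvalue $v$, evolved by $\dot\phi=B\phi$, is a mode. We choose $N$ points on the curve and $M$ roots subject to
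\begin{gather}
\Delta(v_j)=\Gamma\,(\tau_j+\tau_j^{-1}),\qquad
\tau_j=\zeta_\up\prod_{l=1}^M\frac{v_j-\lambda_l+\eps}{v_j-\lambda_l-\eps},\label{be1}\\
\prod_{j=1}^N\frac{\lambda_l-v_j+\eps}{\lambda_l-v_j-\eps}=\frac{\zeta_\up}{\zeta_\dn}\prod_{m\ne l}\frac{\lambda_l-\lambda_m+2\eps}{\lambda_l-\lambda_m-2\eps}.\label{be2}
\end{gather}
We require the $\lambda_l$ to be distinct and all numerators and denominators to be non-zero. For $g_x=1$ and $\theta_x=0$ the curve is parametrized by $v=2\sin k$ and $\tau=i^{-L}e^{ikL}$, and these are the Lieb--Wu equations.

\paragraph{Floquet Spectrum.}

\begin{theorem}\label{thm:ring}
For every solution of \eqref{be1} and \eqref{be2}, the function \eqref{F}, built from these modes and from \eqref{Phi}, solves the Schr\"odinger equation on the ring.

Suppose that $\zeta_\sigma\ne\pm1$ and $\zeta_\up\neq\zeta_\dn^{\pm1}$. Then for all but finitely many $U$ these functions contain a basis of solutions. If the Toda solution has period $T$ in time, the basis consists of Floquet states,
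\begin{equation}
\Psi(t+T)=\Psi(t)\prod_{j=1}^N\Lambda(v_j,\tau_j),
\end{equation}
where $\Lambda(v,\tau)$ is the one-particle multiplier defined by $\phi(t+T)=\Lambda\,\phi(t)$.
\end{theorem}

\begin{proof}
By Appendix~\ref{app}, equation \eqref{be2} implies
\begin{equation}\label{cycPhi}
\tau_1\,\Phi(v_2,\dots,v_N,v_1;\lambda)=Z\,\Phi(v_1,\dots,v_N;\lambda),
\end{equation}
and likewise for every ordering of the $v_j$. Thus $F$ obeys \eqref{cyc}, and the first claim follows from Lemma~\ref{lem}.

For the second, note that the recurrence $\Lax\phi=v\phi$ has a two-dimensional space of solutions, with multipliers $\tau$ and $\tau^{-1}$. So the hermitian matrices $\Lax(\zeta_\up)$ and $\Lax(\zeta_\dn)$ have simple and disjoint spectra. Choose $M$ eigenvalues $v_1,\dots,v_M$ of the latter and $N-M$ eigenvalues $v_{M+1},\dots,v_N$ of the former. Substitute $\lambda_l=v_l+\eps\mu_l$. At $\eps=0$ the equations reduce to
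\[
\frac{\mu_l-1}{\mu_l+1}=\frac{\zeta_\dn}{\zeta_\up},\qquad\tau_l=\zeta_\up\frac{\mu_l-1}{\mu_l+1}\ \ (l\le M),\qquad\tau_j=\zeta_\up\ \ (j>M),
\]
together with the equation of the curve. Our choice is a non-degenerate solution of this system. It therefore extends to a solution which is an algebraic function of $U$.

At $\eps=0$, a component of \eqref{Phi} vanishes unless $v_1,\dots,v_M$ occupy the down slots. In that case it equals $\prod_{l\le M}\prod_{j\ne l}(v_j-v_l)\ne0$. Hence $\Psi$ becomes a non-zero multiple of the Slater determinant of the chosen eigenvectors, and these Slater determinants form a basis.

Take as initial value of each mode a column of the adjugate of $v_j-\Lax(\tau_j)$ that is non-zero at $U=0$. The determinant of the resulting $\binom LM\binom L{N-M}$ vectors is then a non-zero algebraic function of $U$. So are the $\tau_j^2-1$, the differences of the $\lambda_l$, and the numerators and denominators in \eqref{be1} and \eqref{be2}. Analytic continuation gives a basis outside a finite set of $U$. Since $\tau_j\ne\pm1$, each mode spans its eigenspace, and so it reproduces itself up to a factor after one period.
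\end{proof}

\section{Homogeneous Ramp}\label{sec:ramp}

\paragraph{Hamiltonian.}
Take the solution \eqref{expo}, set $U=\nu$, and use $g$ itself as the new time $t$. This gives the translation invariant Hamiltonian
\begin{equation}\label{ramp}
H(t)=\sum_xb_x+\frac\nu t\sum_xD_x,\qquad t>0,
\end{equation}
which interpolates between the atomic limit and free electrons. The identities
\[
t\bigl(J_{n-1}(2t)+J_{n+1}(2t)\bigr)=nJ_n(2t),\qquad\partial_tJ_n(2t)=J_{n-1}(2t)-J_{n+1}(2t)
\]
say that $J_{x-y}(2t)$ is a mode of rapidity $-y$.

\paragraph{Solution on the Ring.}
The Lax matrix is now periodic only up to a shift, $\theta_{x+L}=\theta_x-L$. Accordingly, the Bethe equations are replaced by a quantum Knizhnik--Zamolodchikov equation with step $L$.

Fix $1\le y_1<\dots<y_N\le L$ and a spin state $\Xi$. Let $\Omega\subset\Z^N$ consist of all points that are congruent modulo $L$ to a permutation of $y$. Write $\omega(z_1,\dots,z_N)=(z_2,\dots,z_N,z_1+L)$. We define $\mathcal A:\Omega\to(\C^2)^{\otimes N}$ by
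\begin{equation}\label{qkz}
\mathcal A(y)=\Xi,\qquad\mathcal A(s_jz)=-\Rc_j(z_{j+1}-z_j)\,\mathcal A(z),\qquad\mathcal A(\omega z)=(-1)^{N-1}Z\,\mathcal A(z),
\end{equation}
with $U=\nu$ in \eqref{yang}.

\begin{theorem}\label{thm:ramp}
The rules \eqref{qkz} are consistent. On a ring of any length and with any twists, the unique solution for \eqref{ramp} which tends to the state $(y,\Xi)$ as $t\to0$ is
\begin{equation}\label{ringsum}
\Psi(x;t)=\sum_{z\in\Omega}\mathcal A(z)\prod_{j=1}^NJ_{x_j-z_j}(2t),\qquad1\le x_1\le\dots\le x_N\le L .
\end{equation}
On the infinite line, the solution is \eqref{line}, with rapidities $-y_j$.
\end{theorem}

\begin{proof}
The extended affine symmetric group acts simply transitively on $\Omega$. It is generated by the $s_j$ and $\omega$, subject to the relations of $\mathfrak S_N$ and to $\omega s_{j+1}=s_j\omega$ and $\omega^2s_1=s_{N-1}\omega^2$. The rules respect the relations of $\mathfrak S_N$ by the Yang--Baxter equation and unitarity. They respect the other two because $\Rc$ depends only on a difference and commutes with the twist applied to both spins.

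All steps in \eqref{qkz} are unitary, and $|J_n(2t)|\le t^{|n|}/|n|!$. So the series converges absolutely and may be differentiated termwise. Each $\mathfrak S_N$-orbit in $\Omega$ contributes a function of the form \eqref{F}, to which Lemma~\ref{lem} applies. The last rule in \eqref{qkz} gives \eqref{cyc}.

At $t=0$ only $z=x$ contributes, and $y$ is the only ordered point of $\Omega$ in $[1,L]^N$. Uniqueness holds because the norm of the difference of two solutions is constant. On the line the same argument applies with a single $\mathfrak S_N$-orbit.
\end{proof}

\paragraph{Transition Amplitudes.}
On the line we can follow the state to $t=\infty$. Put $\hat\Psi(k)=\sum_xe^{-ik\cdot x}\Psi(x)$. The hopping term is then $H_0=2\sum_j\sin k_j$, and the velocities are $2\cos k_j$.

\begin{corollary}
As $t\to\infty$, the state $e^{iH_0t}\Psi(t)$ converges in norm to the antisymmetric function given by
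\begin{equation}
\hat\Psi_\infty(k)=\sum_\pi\sgn\pi\;R_\pi\Xi\;e^{-i\sum_jk_jy_{\pi(j)}}\qquad\text{for }\cos k_1<\dots<\cos k_N .
\end{equation}
\end{corollary}

\begin{proof}
The right-hand side of \eqref{line}, taken on all of $\Z^N$, evolves freely. Under the free evolution, the commuting operators $x_j/t$ converge to $2\cos k_j$ in the strong resolvent sense. Two velocities agree only on a null set. So the projector onto $x_1<\dots<x_N$ converges strongly to the projector onto $\cos k_1<\dots<\cos k_N$, and the projector onto coinciding positions converges to zero.
\end{proof}

\paragraph{Infinite Chain.}
The ramp is also a limit of open chains. In the pulse \eqref{pulse} put $L=2n$ and $U=\nu$, call the Toda time $s$, and set $t=n\arctan e^s$. The Hamiltonian becomes
\begin{equation}\label{kraw}
H_n(t)=\sum_x\frac{\sqrt{x(2n-x)}}{n}\,b_x+\frac{2\nu}{n\sin(2t/n)}\sum_xD_x,
\end{equation}
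which tends to \eqref{ramp} around $x=n$. The rapidity differences are $\alpha_y-\alpha_{y'}=y'-y$ for every $n$. After recentring, the one-particle generators are uniformly bounded and converge strongly, so the modes converge in $\ell^2$ to the Bessel modes.

Corollary~\ref{cor:dens} therefore gives, for any number of electrons on the line, any spin state and any $\nu$,
\begin{equation}
\langle n_x\rangle=\sum_{j=1}^NJ_{x-y_j}(2t)^2 .
\end{equation}

Next take the domain wall in the middle of \eqref{kraw}. Here $|\phi_1^y|$ is proportional to $\binom{L-1}{y-1}^{1/2}\tan^y(t/n)$. For $a=n-k$ and $b=n+1+l$, equation \eqref{X} gives
\[
|X_{ab}|=\frac{\tan^{k+l+1}(t/n)}{k!\,l!\,(k+l+1)}\sqrt{\frac{(n+k)!\,(n+l)!}{(n-1-k)!\,(n-1-l)!}} .
\]
The signs factor into row and column signs, which drop out of the determinants. The square root is at most $n^{k+l+1}$ and is asymptotic to it. So $X$ and $\tilde X$ converge in Hilbert--Schmidt norm, and Corollary~\ref{cor:dw} yields the return amplitude of the infinite half-filled chain:
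\begin{equation}\label{fred}
G(t)=e^{-t^2}\det(1+X\tilde X),\qquad
X_{kl}=\frac{t^{k+l+1}}{k!\,l!\,(k+l+1)},\qquad
\tilde X_{kl}=\frac{i\nu\,X_{kl}}{k+l+1+i\nu},
\end{equation}
with $k,l\ge0$. We have used $\det(1+X^2)=e^{t^2}$, the normalization of the Poissonized Plancherel measure in Frobenius coordinates \cite{BOO}. The first terms,
\[
G(t)=1-\frac{t^2}{1+i\nu}+\frac{t^4}{(1+i\nu)(2+i\nu)}+O(t^6),
\]
agree with direct iteration of the Schr\"odinger equation. A formula of the same type for the static XXZ chain, also based on Izergin's determinant, is due to St\'ephan \cite{Stephan}.

\section{Quantum Deformation}\label{sec:q}

Lemma~\ref{lem} has a trigonometric counterpart over the same Toda lattice.

\paragraph{Ansatz.}
Let $q+q^{-1}$ be real and non-zero, and let $\sing=q^{1/2}|{\up\dn}\rangle-q^{-1/2}|{\dn\up}\rangle$. In \eqref{F} we now use families generated by
\[
\Rc(v,v')=1-\frac{v-v'}{qv-q^{-1}v'}\,\sing\,\sing^T,
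\]
for rapidities at which the denominators do not vanish. The modes are eigenvectors of $\Lax$ evolving by
\[
\dot\phi=B^q\phi,\qquad B^q=\tfrac12(q+q^{-1})B+\tfrac12(q-q^{-1})\Lax .
\]
They exist when $\dot\Lax=\frac12(q+q^{-1})[B,\Lax]$, which is the Toda lattice with rescaled time.

Split $F$ according to $\C^2\otimes\C^2=\ker\sing^T\oplus\C\sing$. As before, the first part is odd in the two positions. So $F(x,x)$ is $\sing$ times an amplitude $\psi$ for a doubly occupied site, and $F(x,x,x)=0$. The contact relation becomes $(q\Lax_{j+1}-q^{-1}\Lax_j)F^{\mathrm s}=0$ on the diagonal. Subtracting it from $(B^q_j+B^q_{j+1})F$ removes both unordered points and leaves
\[
(B^q_j+B^q_{j+1})F(x,x)=\sing\,\sing^T\bigl[g_{x-1}F(x-1,x)-g_xF(x,x+1)\bigr].
\]

\paragraph{Deformed Chain.}
Label the states of a site by $0$, $a\in\{\up,\dn\}$ and $2$. We use $(\sing^T\otimes1)(a\otimes\sing)=(1\otimes\sing^T)(\sing\otimes a)=-a$. It follows that $F$ solves a nearest-neighbour evolution equation on the open chain. Each singly occupied site contributes $\frac12(q-q^{-1})\theta_x\psi$ to $\dot\psi$, and each link contributes $g_x$ times
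\begin{align*}
\dot\psi(a0)&=-q^{-1}\psi(0a),&\dot\psi(0a)&=q\,\psi(a0),\\
\dot\psi(a2)&=-\psi(2a),&\dot\psi(2a)&=\psi(a2),\\
\dot\psi(ab)&=\sing_{ab}\bigl(q\,\psi(20)-q^{-1}\psi(02)\bigr),&\dot\psi(02)&=-\dot\psi(20)=\textstyle\sum_{a,b}\sing_{ab}\,\psi(ab).
\end{align*}
This evolution is not unitary in general. Shifting $\theta_x$ by $iU/(q-q^{-1})$ and letting $q\to1$ returns \eqref{schr}, up to an overall phase.

For the static solution $g_x=1$, $\theta_x=\xi+\xi^{-1}$, a plane wave with ratio $x$ between neighbouring sites has $v=x+1/x+\xi+1/\xi$. Up to a constant factor, this is the function that defines the evaluation parameter of the quantum affine algebra in \cite{BGM}.

\section{Conclusions}\label{sec:concl}

We have shown that the Hubbard chain is the rest point of a family of solvable driven systems, one for each solution of the Toda lattice. The Toda condition is forced by the Yangian charges. It also suffices to solve the open chain completely, and it replaces the double cover in the Lieb--Wu equations by the Toda spectral curve. A translation invariant member of the family gives the exact evolution from the atomic limit to free electrons, at any ramp rate.

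Some questions remain open. On the ring we proved completeness only for generic twists and for all but finitely many $U$. Formula \eqref{ringsum} covers the initial states without double occupancy, which are those of finite energy at $t=0$. The other states on the ring should require sums or integrals over the pair rapidities $w$. For the deformed chain we constructed only the solutions built from eigenvectors of $\Lax$, and we have not treated the general Hamiltonians of \cite{BK}.

It would be useful to construct local Hamiltonians for the higher Toda flows, and to extract the late-time behaviour of \eqref{fred}. It is also natural to ask whether the shift $\theta_{x+L}=\theta_x-L$ behind the ramp realizes the affine derivation of \cite{BI} at the quantum level.

\appendix

\section{Properties of the Spin Amplitudes}\label{app}

The following facts are standard \cite{Woy,book}. We verify them in our conventions.

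\paragraph{Exchange.}
Let $v$ and $v'$ be the rapidities in the slots $j$ and $j+1$. The factors of \eqref{Phi} coming from roots in other slots are symmetric in $v,v'$. This settles the spin configuration $\up\up$.

If one root $\lambda$ sits in the two slots, it contributes $v-\lambda+\eps$ for $\up\dn$ and $v'-\lambda-\eps$ for $\dn\up$. The sum is symmetric and the difference is $v-v'+iU$.

For $\dn\dn$, the two ways of placing two roots $\lambda,\lambda'$ give
\[
\frac{\lambda-\lambda'-2\eps}{\lambda-\lambda'}(v'-\lambda-\eps)(v-\lambda'+\eps)+(\lambda\leftrightarrow\lambda')
=2vv'-(\lambda+\lambda')(v+v')+2\lambda\lambda'+2\eps^2 .
\]
Thus the triplet part is symmetric in $v,v'$, and the singlet part is $v-v'+iU$ times a symmetric function. This implies \eqref{exch}.

\paragraph{Spanning.}
Let the $v_j$ be real and distinct, and set $\lambda_l=v_{m_l}+\eps$ with $m_1<\dots<m_M$. A term of \eqref{Phi} vanishes unless each $\lambda_l$ sits in a slot $\le m_l$. So only components with $n_l\le m_l$ for all $l$ can be non-zero. The component $n=m$ consists of the single term
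\[
\prod_{l<l'}\frac{v_{m_l}-v_{m_{l'}}-iU}{v_{m_l}-v_{m_{l'}}}\prod_l\Bigl[\prod_{j<m_l}(v_j-v_{m_l})\prod_{j>m_l}(v_j-v_{m_l}-iU)\Bigr]\ne0 .
\]
By triangularity these vectors form a basis. By continuity, the vectors with generic $\lambda$ span as well.

\paragraph{Cyclicity.}
If the moved spin in \eqref{cycPhi} is $\up$, moving its slot replaces $\prod_l(v_1-\lambda_l+\eps)$ by $\prod_l(v_1-\lambda_l-\eps)$. The identity is then the definition of $\tau_1$. If the moved spin is $\dn$, compare the terms in which $\lambda_l$ sits in the moved slot. The ratio of the left side to the right side is
\[
\frac{\zeta_\up}{\zeta_\dn}\prod_{j=1}^N\frac{v_j-\lambda_l+\eps}{v_j-\lambda_l-\eps}\prod_{m\ne l}\frac{\lambda_l-\lambda_m+2\eps}{\lambda_l-\lambda_m-2\eps},
\]
which equals $1$ by \eqref{be2}.

\end{document}
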